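\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Universal asymptotics for large solutions to systems of Klein-Gordon
equations with nonlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\ We study the system
$(\Box+1)u=-|\pa_tu|^{p-1}\pa_tu$ in $n\ge1$ space dimensions for
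$1+\frac2{n+1}<p\le1+\frac2n$, with data of arbitrary size in a weighted
Sobolev space. Every solution, multiplied by an explicit growing factor,
converges in the energy norm to a free solution. The amplitude of this free
solution takes at most two nonzero values, both independent of the data.
Nakao's energy decay rates are shown to be exact for an open dense set of
data. In the scalar case with $p=1+\frac2n$, the energy of a generic solution
is asymptotic to $c_n(\log t)^{-n}$ with an explicit $c_n$. For the cubic
system on the line, every nonzero solution with smooth compactly supported
data decays in $L^q$, $2\le q\le\infty$, exactly like
$t^{-(1/2-1/q)}(\log t)^{-1/2}$, and so do its first derivatives.

\section{Introduction}\label{sec_intro}

This paper is concerned with the large-time behavior of solutions to
\begin{align}\label{eq}
 (\Box+1)u=-|\pa_tu|^{p-1}\pa_tu,\qquad (t,x)\in(0,\infty)\times\R^n,
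\end{align}
with
\begin{align}\label{data}
 (u,\pa_tu)|_{t=0}=d=(f_0,f_1),
\end{align}
where $\Box=\pa_t^2-\Delta$, $p>1$, and $u$ takes values in $\R^N$. No
smallness is assumed on $d$. We write
$$
 e[u]=\tfrac12\bigl(|\pa_tu|^2+|\nabla u|^2+|u|^2\bigr),\qquad
 E[u](t)=\int_{\R^n}e[u]\,dx,
$$
and $E(t)=E[u](t)$ for the solution. The energy $E(t)$ is nonincreasing. Since
free solutions decay like $t^{-n/2}$, the damping is of long range when
$p\le1+2/n$.

We first recall what is known for large data, in the case $N=1$. For
compactly supported data, Nakao \cite{Na1} (see also \cite{Na2}) proved
\begin{align}\label{nakao}
 E(t)\le
 \begin{cases}
  C(1+t)^{n-\frac2{p-1}}, & 1<p<1+\frac2n,\\
  C(\log(2+t))^{-n}, & p=1+\frac2n.
 \end{cases}
\end{align}
Mochizuki and Motai \cite{MM} treated weighted data and also studied the
non-decay of the energy for larger $p$. These works rest on energy methods.
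They do not describe the shape of the solution, and they give no lower bound
matching \eqref{nakao}.

Much more is known for small data when $n=1$ and $p=3$. Building on Delort's
method \cite{De}, Sunagawa \cite{Su} found the asymptotic profile in the
single case. For systems, Kim and Sunagawa \cite{KS} gave a structural
condition, satisfied by \eqref{eq}, under which small solutions with
$C_0^\infty$-data obey
\begin{align}\label{ks}
 \sum_{|I|\le1}\|\pa_{t,x}^Iu(t)\|_{L^q}
 \le C\frac{(1+t)^{-(1/2-1/q)}}{\sqrt{\log(2+t)}},\qquad 2\le q\le\infty.
\end{align}
Masaki and Sugiyama \cite{MS} showed that a nontrivial solution cannot decay
faster than this in the uniform norm. Weaker dissipative structures are
treated by Nishii \cite{Ni}, and other cubic systems by Masaki, Segata and
Uriya \cite{MSU}. For dissipative Schr\"odinger equations, Kita and Shimomura
\cite{KiS} obtained asymptotics for large data in one dimension. Limits
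independent of the data, within a class of non-vanishing data, were found by
Cazenave and Naumkin \cite{CN} and by Cazenave, Han and Naumkin \cite{CHN}.
We know of no asymptotic profile for large solutions of \eqref{eq} in the
long-range case, in any dimension.

Our purpose is to determine this profile in all dimensions for
\begin{align}\label{range}
 1+\frac2{n+1}<p\le1+\frac2n.
\end{align}
We deduce that \eqref{nakao} is generically exact, and we identify the
constant in the scalar critical case. For $n=1$ and $p=3$ we prove \eqref{ks},
together with the reverse inequality, for all nonzero $C_0^\infty$-data.

\section{Main Results}\label{sec_main}

We assume \eqref{range} throughout. The data belong to the Banach space
$$
 X=\{(f_0,f_1):\jb{x}f_0\in H^2(\R^n;\R^N),\ \jb{x}f_1\in H^1(\R^n;\R^N)\}.
$$
Note that $H^1\subset L^{2p}$. By the theory of monotone operators
\cite{LS,Br}, the problem \eqref{eq}--\eqref{data} has a unique global
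solution with $\pa_{t,x}^Iu\in L^\infty_{\rm loc}([0,\infty);L^2)$ for
$|I|\le2$, and $E[u-u^*]$ is nonincreasing for any two solutions $u$, $u^*$.
We put
$$
 \sigma=\frac{n(p-1)}2\le1,\qquad
 s(t)=\begin{cases}\log t,&\sigma=1,\\
 t^{1-\sigma}/(1-\sigma),&\sigma<1,\end{cases}\qquad
 \Lambda(t)=s(t)^{\frac1{p-1}}.
$$
Thus \eqref{nakao} reads $E\le C\Lambda^{-2}$. By \eqref{range} we can fix
$\nu\in(0,1/4]$ such that
\begin{align}\label{nu}
 \Lambda(t)\le Ct^{1/2-\nu},\qquad t\ge2.
\end{align}

Next we parametrize the free solutions. Let $B$ be the open unit ball of
$\R^n$. For $y=x/t\in B$ set
$$
 \omega=(1-|y|^2)^{-1/2},\qquad \rho=t/\omega=(t^2-|x|^2)^{1/2}.
$$
Given $a\in L^2(B;\C^N)$, extended by zero, define $\psi_0\in L^2$ by
$a(y)=e^{in\pi/4}\omega^{1+n/2}\hat\psi_0(-\omega y)$, where the Fourier
transform is unitary. With $D=-i\nabla$, put
$U_a=\im(\jb{D}^{-1}e^{it\jb{D}}\psi_0)$. Every $\R^N$-valued finite energy
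solution of $(\Box+1)U=0$ has this form, and $E[U_a]=\frac12\|a\|_{L^2}^2$.
Stationary phase (see Section~7.2 of \cite{Ho}) and density give
\begin{align}\label{free}
 (U_a,\pa_tU_a,\nabla U_a)=t^{-n/2}
 \bigl(\omega^{-1}\im(ae^{i\rho}),\,\re(ae^{i\rho}),\,-y\re(ae^{i\rho})\bigr)
 +o(1)
\end{align}
in $L^2(\R^n_x)$ as $t\to\infty$.

Finally, we set $m_p=\frac1{2\pi}\int_0^{2\pi}|\cos\theta|^{p+1}d\theta$ and
$$
 \kappa_1=\left(\frac1{(p-1)m_p}\right)^{\frac1{p-1}},\qquad
 \kappa_2=\left(\frac{2^{(p+1)/2}}{p-1}\right)^{\frac1{p-1}}.
$$
Jensen's inequality gives $\kappa_1<\kappa_2$. Let $\Sigma\subset\C^N$ be the
union of $\Sigma_0=\{0\}$ and
\begin{align*}
 \Sigma_1&=\{\kappa_1e^{i\varphi}\be:\varphi\in\R,\ \be\in\R^N,\ |\be|=1\},\\
 \Sigma_2&=\{2^{-1/2}\kappa_2(\be_1+i\be_2):\be_1,\be_2\in\R^N
 \text{ orthonormal}\}.
\end{align*}
These describe linear and circular polarization, and $\Sigma_2$ is empty when
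$N=1$.

\begin{thm}\label{thm1}
For every $d\in X$ there is a measurable function $a:B\to\Sigma$ such that
\begin{align}\label{scat}
 \lim_{t\to\infty}\bigl\|\Lambda(t)(u,\pa_tu)(t)-(U_a,\pa_tU_a)(t)
 \bigr\|_{H^1\times L^2}=0.
\end{align}
In particular, with $\Omega_j=\Omega_j(d)=\{y\in B:a(y)\in\Sigma_j\}$,
\begin{align}\label{limE}
 \lim_{t\to\infty}\Lambda(t)^2E(t)
 =\frac12\bigl(\kappa_1^2|\Omega_1|+\kappa_2^2|\Omega_2|\bigr).
\end{align}
\end{thm}

\begin{thm}\label{thm2}
{\rm(i)} The set of $d$ for which the limit \eqref{limE} is positive is open
and dense in $X$.

{\rm(ii)} If $p=1+2/n$, the set of $d$ with $|\Omega_0(d)|=0$ is a dense
$G_\delta$ subset of $X$. If also $N=1$, then for all such $d$
$$
 \lim_{t\to\infty}(\log t)^nE(t)=\frac{|B|}2\left(\frac n{2m_p}\right)^n.
$$

{\rm(iii)} Let $d\in X$, and let $U_{a_0}$ be the free solution with data $d$.
As $\eps\downarrow0$, the measures of the sets
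$$
 \{a_0\ne0\}\cap\Omega_0(\eps d),\qquad
 \{\re a_0,\ \im a_0\text{ linearly independent}\}\setminus\Omega_2(\eps d)
$$
tend to zero.
\end{thm}

\begin{thm}\label{thm3}
Let $n=1$, $p=3$, and let $d\in C_0^\infty\times C_0^\infty$ be nonzero. There
are $C,T>0$ such that each of the functions $w=u,\pa_tu,\pa_xu$ satisfies
$$
 C^{-1}\frac{t^{-(1/2-1/q)}}{\sqrt{\log t}}\le\|w(t)\|_{L^q}
 \le C\frac{t^{-(1/2-1/q)}}{\sqrt{\log t}}
$$
for all $t\ge T$ and $2\le q\le\infty$.
\end{thm}

For example, a generic real-valued solution of any size satisfies
$$
 E(t)\sim\frac4{3\log t}\quad(n=1,\ p=3),\qquad
 E(t)\sim\frac{9\pi^3}{32(\log t)^2}\quad(n=2,\ p=2).
$$
As another application, take the complex-valued equation
$(\Box+1)U=-|\pa_tU|^2\pa_tU$ on the line, which is the case $N=2$. By
Theorems~\ref{thm1} and~\ref{thm3}, $E(t)\log t$ has a limit in $(0,2]$ for
all nonzero $C_0^\infty$-data. For such data $a_0$ is real analytic. So if
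$\re a_0$ and $\im a_0$ are independent at one point, the limit for the data
$\eps d$ tends to $2$ as $\eps\downarrow0$. For real data it tends to $4/3$.

\begin{rmk}
We do not decide whether $|\Omega_0(d)|>0$ occurs for some nonzero $d$. The
range $p\le1+2/(n+1)$ is not covered, because our error term $t^{-1/2}$ is
then no longer small compared with $\Lambda^{-1}$. The proofs use the
monotonicity of the damping, so they do not apply to all the nonlinearities
allowed for small data in \cite{KS}.
\end{rmk}

In Section~\ref{sec_red} we derive an exact equation for the amplitude of $u$
and study its averaged version. Section~\ref{sec_apriori} contains the a
priori estimates. The first key point is that the energy of the Lorentz
boosts of $u$ stays bounded for large data, although the damping is not
Lorentz invariant. The three theorems are proved in
Sections~\ref{sec_asy}--\ref{sec_1d}. The second key point, needed near the
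light cone in Theorem~\ref{thm3}, is a modified energy of third order. The
letters $C$ and $c$ denote positive constants which may change from line to
line.

\section{Reduction of the Problem}\label{sec_red}

We write $v=\pa_tu$, $g(v)=|v|^{p-1}v$, $\pa=(\pa_t,\nabla)$ and
$Z=t\nabla+x\pa_t$. Then
\begin{align}\label{gradu}
 \nabla u=-yv+t^{-1}Zu.
\end{align}
For a function $f(t,x)$ let $\tilde f(t,y)=t^{n/2}f(t,ty)$. This preserves
the $L^2$-norm. For $y\in B$ we define
$$
 A(t,y)=A[u](t,y)=e^{-i\rho}(\tilde v+i\omega\tilde u).
$$
This is a variant of the amplitude used in \cite{De,Su,KS}, taken on the
slices $t=\text{const}$ instead of hyperbolas. With $B_r=\{|y|<r\}$,
$1/2\le r<1$, we have for any function $w$
\begin{align}\label{AE}
 \|A[w](t)\|_{L^2(B_r)}\le C(1-r)^{-1/2}E[w](t)^{1/2}.
\end{align}

From \eqref{eq}, \eqref{gradu} and $\dv Zu=t\Delta u+x\cdot\nabla v+nv$ we get
\begin{align*}
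 \pa_t\tilde u&=\frac n{2t}\tilde u+\omega^{-2}\tilde v
   +\frac1t\,y\cdot\widetilde{Zu},\\
 \pa_t\tilde v&=-\frac n{2t}\tilde v-\tilde u-t^{-\sigma}g(\tilde v)
   +\frac1{t^2}\dv_y\widetilde{Zu}.
\end{align*}
In the variables $(t,y)$ we have $\pa_t\rho=1/\omega$ and
$\nabla_y\rho=-t\omega y$. Hence
\begin{align}\label{Aeq}
 \pa_tA=-t^{-\sigma}F(A,\rho)-\frac n{2t}e^{-2i\rho}\overline A
 +\frac1{t^2}\dv_y\bigl(e^{-i\rho}\widetilde{Zu}\bigr),
\end{align}
where $F(Y,\theta)=e^{-i\theta}g(\re(Ye^{i\theta}))$. Similarly,
$$
 e^{i\rho}\nabla_yA=\nabla_y\tilde v-t\omega^2y\tilde u
 +i\omega\widetilde{Zu}+i\omega^3y\tilde u.
$$
Put $h=|u|+|\pa u|+|Zu|+|\pa Zu|$. Eliminating $\pa_tv$ from the identities
\begin{align*}
 t\nabla v&=\pa_tZu-\nabla u-ty\,\pa_tv,\\
 \dv Zu-y\cdot\pa_tZu&=t\bigl(\omega^{-2}\pa_tv+u+g(v)\bigr)+nv-y\cdot\nabla u,
\end{align*}
we find $|t\nabla v-t\omega^2yu|\le C\omega^2(h+t|v|^p)$. Therefore
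\begin{multline}\label{gradA}
 \|A(t)\|_{H^1(B_r)}+t\|\pa_tA(t)\|_{L^2(B_r)}\\
 \le C(1-r)^{-3/2}\bigl(\|h(t)\|_{L^2}+t\|g(v(t))\|_{L^2(|x|<rt)}\bigr).
\end{multline}

We now turn to the averaged equation. Denote the mean over
$\theta\in[0,2\pi]$ by $[\,\cdot\,]_{\rm av}$, and give $\C^N$ the real inner
product $\jb{Y,Y^*}=\re\sum_jY_j\overline{Y_j^*}$. The map
$G(Y)=[F(Y,\theta)]_{\rm av}$ is the gradient of the convex $C^2$ function
$$
 W(Y)=\frac1{p+1}\bigl[\,|\re(Ye^{i\theta})|^{p+1}\bigr]_{\rm av}.
$$
So the flow $\Phi_s$ of $dY/ds=-G(Y)$ is $1$-Lipschitz for $s\ge0$ and fixes
$0$.

The singular value decomposition of the real $N\times2$ matrix
$(\re Y,\im Y)$ gives
$$
 Y=e^{i\varphi}(\lambda_1\be_1+i\lambda_2\be_2),\qquad
 \lambda_1\ge\lambda_2\ge0,
$$
with $\be_1,\be_2$ orthonormal. (The second term is absent if $N=1$.) The
functions $\lambda_j(Y)$ are $1$-Lipschitz. With
$\varrho^2=\lambda_1^2\cos^2\theta+\lambda_2^2\sin^2\theta$ we have
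\begin{align}\label{G}
 G(Y)=e^{i\varphi}\bigl(\lambda_1[\varrho^{p-1}\cos^2\theta]_{\rm av}\be_1
 +i\lambda_2[\varrho^{p-1}\sin^2\theta]_{\rm av}\be_2\bigr).
\end{align}
Thus the flow preserves $\varphi,\be_1,\be_2$. It does not decrease
$\lambda_2/\lambda_1$, because
\begin{align}\label{cos}
 [\varrho^{p-1}\cos2\theta]_{\rm av}>0\qquad\text{if }\lambda_1>\lambda_2.
\end{align}
By convexity, $\jb{G(Y),Y}=[\varrho^{p+1}]_{\rm av}$ satisfies
\begin{align}\label{GY}
 2^{-(p+1)/2}|Y|^{p+1}\le\jb{G(Y),Y}\le m_p|Y|^{p+1}.
\end{align}
In particular,
\begin{align}\label{Phi}
 |\Phi_s(Y)|\le\kappa_2s^{-1/(p-1)}\qquad\text{for all }Y\in\C^N.
\end{align}
In terms of $b=s^{1/(p-1)}Y$ and $\tau=\log s$, the averaged equation becomes
\begin{align}\label{beq}
 \frac{db}{d\tau}=\frac b{p-1}-G(b).
\end{align}
By \eqref{G} and \eqref{cos}, its set of equilibria is exactly $\Sigma$.

\begin{lem}\label{lem_ode}
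Let $b:[\tau_0,\infty)\to\C^N$ be right continuous and solve \eqref{beq},
except for jumps at points $\tau_0<\tau_1<\tau_2<\cdots\to\infty$. Suppose the
sum $J$ of the sizes of the jumps is finite. Then
$|b|\le|b(\tau_0)|+\kappa_2+J$, and $b(\tau)$ converges to some
$b_\infty\in\Sigma$. Moreover, with $\mu=\min\{|b(\tau_0)|,\kappa_1\}$,
\begin{align}
 b_\infty=0&\ \Longrightarrow\ \mu\le J,\label{ode1}\\
 b_\infty\notin\Sigma_2&\ \Longrightarrow\
 \mu\,\lambda_2(b(\tau_0))\le6J\lambda_1(b(\tau_0)).\label{ode2}
\end{align}
\end{lem}

\begin{proof}
Between jumps, \eqref{GY} shows that $|b|$ increases where $0<|b|<\kappa_1$
and decreases where $|b|>\kappa_2$. This gives the upper bound and
$|b|\ge\mu-J$, hence \eqref{ode1}.

Equation \eqref{beq} is the gradient flow of
$W_*(b)=W(b)-|b|^2/(2p-2)$. The function $W_*(b(\tau))$ is bounded and its
jumps are summable, so $\int|\nabla W_*(b)|^2d\tau<\infty$. Since $b$ is
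uniformly Lipschitz apart from summable jumps, $\nabla W_*(b(\tau))\to0$. The
sets $\Sigma_j$ are compact and disjoint, and the jumps tend to zero. Hence
$b(\tau)$ approaches a single $\Sigma_j$. If $j=0$, it converges. Otherwise
consider
$$
 \pi_1(Y)=\kappa_1e^{i\varphi}\be_1\ \ (\lambda_1>\lambda_2),\qquad
 \pi_2(Y)=\frac{\kappa_2}{\sqrt2}e^{i\varphi}(\be_1+i\be_2)\ \ (\lambda_2>0).
$$
Up to constants, these are the normalized leading singular part and the polar
factor of $(\re Y,\im Y)$. So $\pi_j$ is smooth near $\Sigma_j$, equals the
identity on $\Sigma_j$, and is constant along the flow. For large $\tau$, the
function $\pi_j(b(\tau))$ changes only by summable jumps. Therefore it
converges, and so does $b(\tau)$.

In proving \eqref{ode2} we may assume $\mu>0$ and $J\le\mu/2$. Then
$\lambda_1(b)\ge|b|/\sqrt2\ge\mu/3$ at all times. A jump of size $\eta$
changes $\lambda_2/\lambda_1$ by at most $6\eta/\mu$, and the flow does not
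decrease this ratio. If $b_\infty\notin\Sigma_2$, then $b_\infty\in\Sigma_1$
and the ratio tends to zero. So its initial value is at most $6J/\mu$.
\end{proof}

\section{A Priori Estimates}\label{sec_apriori}

In this section all constants depend on the data only through an upper bound
for $\|d\|_X$. The first lemma uses the sign of the linearized damping, as
\cite{KiS} does for the Galilean operator. Here $Z$ does not commute with the
damping, and we absorb the commutator in the dissipation of $u$ itself.

\begin{lem}\label{lem_Z}
For all $t\ge0$,
$$
 E[u]+E[\pa u]+E[Zu]+\int(|x|-t)_+^2\bigl(e[u]+e[\nabla u]\bigr)dx\le C.
$$
\end{lem}

\begin{proof}
The matrix $g'(v)$ is symmetric, and $|v|^{p-1}\le g'(v)\le p|v|^{p-1}$. In
the identity
$$
 \pa_te[w]-\dv(\pa_tw\cdot\nabla w)=\pa_tw\cdot(\Box+1)w
$$
the right-hand side is therefore nonpositive for $w=u,\pa_tu,\pa_ju$.
Integrating it against $1$ and against $(|x|-t)_+^2$ bounds all terms but
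$E[Zu]$. It also gives
\begin{align}\label{diss}
 \int_T^\infty\!\!\int|v|^{p+1}dx\,dt\le E(T).
\end{align}

For $w=Z_ju$ we have $(\Box+1)w=-g'(v)(\pa_tw-\pa_ju)$. Completing the square,
$$
 \frac d{dt}E[Zu]\le\frac p4\int|v|^{p-1}|\nabla u|^2dx.
$$
The right-hand side is bounded, since $H^1\subset L^{p+1}$. Let $t\ge1$. On
$|x|\le2t$ we have $|\nabla u|\le2|v|+|Zu|/t$ by \eqref{gradu}. The weighted
bound and Sobolev's inequality give
$\|\nabla u\|_{L^{p+1}(|x|\ge2t)}\le C/t$. As $\|v\|_{L^{p+1}}\le C$,
H\"older's inequality yields
$$
 \frac d{dt}E[Zu]\le C\int|v|^{p+1}dx+Ct^{-2}\bigl(1+E[Zu]\bigr).
$$
Since $E[Zu](0)\le C$, we conclude by \eqref{diss} and Gronwall's lemma.

To justify these computations, take $C_0^\infty$-data and replace $g$ by the
globally Lipschitz $C^1$ maps $g_k(v)=\phi_k(v)v$, where
$\phi_k=|v|^{p-1}/(1+|v|^{p-1}/k)$. Since $0\le g_k'\le p\phi_k$ and
$\phi_k\le|v|^{p-1}$, the proof applies with $\phi_k$ in place of $|v|^{p-1}$,
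uniformly in $k$. The bounds pass to the limit by local compactness and
uniqueness.
\end{proof}

The next lemma localizes Nakao's estimate in the variable $x/t$.

\begin{lem}\label{lem_loc}
We have $E(t)\le C\Lambda(t)^{-2}$ for $t\ge2$. Moreover, there is $K=K(n,p)$
such that, for every $\chi\in C_0^\infty(\R^n)$ with $0\le\chi\le1$,
$$
 \limsup_{t\to\infty}\Lambda(t)^2\int\chi(x/t)e[u]\,dx\le K\int\chi(y)\,dy.
$$
\end{lem}

\begin{proof}
Put $E_\chi=\int\chi(x/t)e[u]\,dx$ and $m=\int\chi\,dy$, which we may assume
positive. Let $L=|v|^2-|\nabla u|^2-|u|^2$, so that $e[u]=|v|^2-L/2$. By
\eqref{gradu},
$$
 \frac{dE_\chi}{dt}=-\int\chi|v|^{p+1}dx
 -\frac1{t^2}\sum_j\int(\pa_j\chi)\,v\cdot Z_ju\,dx
 +\frac1{2t}\int(y\cdot\nabla\chi)L\,dx.
$$
We also have $L=\pa_t(u\cdot v)-\dv(u\cdot\nabla u)+u\cdot g(v)$. For $T\ge2$,
\eqref{diss} gives
$$
 \int_T^{2T}\!\!\int|u||v|^p\,dx\,dt
 \le CT^{\frac1{p+1}}E(T)^{\frac12+\frac p{p+1}}\le CT^{1/2}E(T).
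$$
Let $T\le t_1\le t_2\le2T$. Integration by parts shows that
$|\int_{t_1}^{t_2}\int\zeta L|\le CT^{1/2}E(T)$ whenever
$|\zeta|+t|\pa\zeta|\le C$. With $\eta(T)=T^{-1}+T^{-1/2}E(T)$, it follows that
\begin{gather}
 E_\chi(t_2)+\int_{t_1}^{t_2}\!\!\int\chi|v|^{p+1}=E_\chi(t_1)+O(\eta(T)),
 \label{mono}\\
 E_\chi(2T)\le\frac1T\int_T^{2T}E_\chi\,dt+C\eta(T)
 \le\frac1T\int_T^{2T}\!\!\int\chi|v|^2+C\eta(T).\notag
\end{gather}
By H\"older's inequality, with $c$ depending only on $n$ and $p$,
$$
 \int_T^{2T}\!\!\int\chi|v|^{p+1}\ge c\,m^{-\frac{p-1}2}T^{1-\sigma}
 \left(\frac1T\int_T^{2T}\!\!\int\chi|v|^2\right)^{\frac{p+1}2}.
$$
Set $z_k=\Lambda(2^k)^2E_\chi(2^k)$ and $\theta_k=2^{k(1-\sigma)}/s(2^k)$. Thus
$\theta_k$ equals $1-\sigma$ if $\sigma<1$, and $1/(k\log2)$ if $\sigma=1$.
The last three displays give
\begin{align}\label{disc}
 z_{k+1}+c\,\theta_km^{-\frac{p-1}2}(z_{k+1}-\eta_k)_+^{\frac{p+1}2}
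 \le(1+C_1\theta_k)z_k+\eta_k.
\end{align}
Here $c$ and $C_1$ depend only on $n$ and $p$, and by \eqref{nu}
$$
 0\le\eta_k\le C2^{-\nu k}\bigl(1+\Lambda(2^k)^2E(2^k)\bigr).
$$

Suppose for the moment that
\begin{align}\label{etak}
 \eta_k\le C2^{-\nu k}(1+z_k).
\end{align}
We claim that there are $K_0=K_0(n,p)$ and $k_0$ such that
$$
 z_{k+1}\le\max\{K_0m,\ z_k/(1+\theta_k)\}\qquad\text{for }k\ge k_0.
$$
If this fails for a large $k$, then
$\eta_k\le\min\{\theta_k,1/2\}z_{k+1}$. Dividing \eqref{disc} by $z_{k+1}$, we
get
$$
 1+c\,2^{-\frac{p+1}2}K_0^{\frac{p-1}2}\theta_k
 \le(1+C_1\theta_k)(1+\theta_k)+\theta_k,
$$
which is false for large $K_0$. This proves the claim. Since
$\sum\theta_k=\infty$, we obtain $\sup z_k\le C$ and $\limsup z_k\le K_0m$.
Intermediate times are covered by \eqref{mono}.

If $\chi=1$ on $|y|\le2$, then $E\le E_\chi+Ct^{-2}$ by Lemma~\ref{lem_Z}. So
\eqref{etak} holds, and the first assertion follows. The first assertion in
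turn gives \eqref{etak} for every $\chi$.
\end{proof}

We can now compare $A$ with the averaged flow.

\begin{lem}\label{lem_avg}
For $1/2\le r<1$ there are $C_r$ and $T_r\ge2$ such that
$\|A(t)\|_{H^1(B_r)}\le C_r$ for $t\ge T_r$, and
\begin{align}\label{avg}
 \bigl\|A(t_2)-\Phi_{s(t_2)-s(t_1)}(A(t_1))\bigr\|_{L^2(B_r)}
 \le C_rt_1^{-1/2}
\end{align}
for $T_r\le t_1\le t_2\le2t_1$. If $n=1$, $p=3$ and $t\|g(v(t))\|_{L^2}$ is
bounded, one can take $T_r=2$ and $C_r=C(1-r)^{-M}$. Here $M\ge1$ is absolute,
and $C$ depends also on this bound.
\end{lem}

\begin{proof}
\underline{(Step 1)}
The Gagliardo--Nirenberg inequality on $B_r$, \eqref{AE} and
Lemma~\ref{lem_loc} give
\begin{align*}
 t\|g(v)\|_{L^2(|x|<rt)}\le t^{1-\sigma}\|A\|_{L^{2p}(B_r)}^p
 &\le Ct^{1-\sigma}\|A\|_{L^2(B_r)}^{p-\sigma}\|A\|_{H^1(B_r)}^\sigma\\
 &\le C_rt^{1-\sigma}\Lambda^{\sigma-p}\bigl(1+\|A\|_{H^1(B_r)}\bigr).
\end{align*}
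The factor $t^{1-\sigma}\Lambda^{\sigma-p}$ equals $1/\log t$ if $\sigma=1$,
and $(1-\sigma)\Lambda^{\sigma-1}$ if $\sigma<1$. In both cases it tends to
zero. So \eqref{gradA} and Lemma~\ref{lem_Z} imply, for $t\ge T_r$,
\begin{align}\label{Abd}
 \|A\|_{H^1(B_r)}+t\|\pa_tA\|_{L^2(B_r)}+t^{1-\sigma}\|A\|_{L^{2p}(B_r)}^p
 \le C_r.
\end{align}

\underline{(Step 2)}
We use \eqref{Abd} on $B_{r'}$, $r'=(1+r)/2$, and take all norms on this ball.
Put $\beta(t)=\Phi_{s(t)-s(t_1)}(A(t_1))$. Then
$\pa_t\beta=-t^{-\sigma}G(\beta)$, $|\beta|\le|A(t_1)|$ and
$|\nabla\beta|\le|\nabla A(t_1)|$. Hence $\beta$ also satisfies \eqref{Abd} on
$[t_1,2t_1]$.

Let $H(Y,\theta)=\int_0^\theta(F(Y,\theta')-G(Y))\,d\theta'$. It is periodic
in $\theta$, with $|H|\le C|Y|^p$ and $|\nabla_YH|\le C|Y|^{p-1}$. Define
$$
 V=\omega t^{-\sigma}H(A,\rho)+\frac{in\omega}{4t}e^{-2i\rho}\overline A.
$$
By \eqref{Aeq}, the difference $\gamma=A-\beta$ satisfies
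$$
 \pa_t\gamma=-t^{-\sigma}(G(A)-G(\beta))-\pa_tV+\mathcal R
 +t^{-2}\dv_y\bigl(e^{-i\rho}\widetilde{Zu}\bigr),
$$
where
$$
 |\mathcal R|\le C\omega\bigl(t^{-1}+t^{-\sigma}|A|^{p-1}\bigr)
 \bigl(t^{-1}|A|+|\pa_tA|\bigr).
$$
Choose $\zeta\in C_0^\infty(B_{r'})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_r$
and $|\nabla\zeta|\le C/(1-r)$. We pair the equation with $\zeta\gamma$ and
integrate over $[t_1,t_2]\times B_{r'}$.

The first term contributes a nonpositive amount, since $G$ is monotone. In the
second we integrate by parts in $t$. As
$\|V\|_{L^2}+\|\pa_t\gamma\|_{L^2}\le C_r/t$, it contributes at most
$C_r/t_1$. For the third, \eqref{Abd} and
$|A|^{p-1}|\gamma|\le C(|A|^p+|\beta|^p)$ give
$\int|\mathcal R||\gamma|\,dy\le C_rt^{-2}$. The last term, after integration
by parts in $y$, is bounded at each time by
$Ct^{-2}\|Zu\|_{L^2}\|\zeta\gamma\|_{H^1}\le C_rt^{-2}$. Since
$\gamma(t_1)=0$, we obtain $\int\zeta|\gamma(t_2)|^2dy\le C_r/t_1$, which
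proves \eqref{avg}.

Under the additional hypothesis, \eqref{Abd} follows for all $t\ge2$ directly
from \eqref{gradA} and $H^1\subset L^6$. All the constants above are then
bounded by a fixed power of $(1-r)^{-1}$.
\end{proof}

\section{Proof of the Asymptotic Formula}\label{sec_asy}

We prove Theorem~\ref{thm1}. Fix $r$ and $T\ge T_r$, put $t_k=2^kT$, and define
$$
 b(t,y)=\Lambda(t)\Phi_{s(t)-s(t_k)}(A(t_k,y)),\qquad t_k\le t<t_{k+1}.
$$
As a function of $\tau=\log s(t)$, this solves \eqref{beq} between the times
$t_k$. Let $J_T(y)$ be the sum of the sizes of its jumps. By \eqref{avg} and
\eqref{nu},
\begin{align}\label{J}
 \|J_T\|_{L^2(B_r)}\le C_rT^{-\nu},\qquad
 \|\Lambda(t)A(t)-b(t)\|_{L^2(B_r)}\le C_rt^{-\nu}.
\end{align}
By Lemma~\ref{lem_ode}, $b(t,y)$ converges to some $a(y)\in\Sigma$ for almost
every $y\in B_r$. It is dominated by $|b(T)|+\kappa_2+J_T\in L^2(B_r)$. Hence
\begin{align}\label{conv}
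 \Lambda(t)A(t)\to a\qquad\text{in }L^2(B_r).
\end{align}
In particular $a$ does not depend on $T$ or $r$, up to null sets.

By \eqref{conv}, \eqref{gradu}, Lemma~\ref{lem_Z} and \eqref{free}, the
function $\Lambda(u,\pa u)-(U_a,\pa U_a)$ tends to zero in $L^2(|x|<rt)$. For
the remaining region we use Lemma~\ref{lem_loc} on $rt\le|x|\le(2-r)t$ and
Lemma~\ref{lem_Z} on $|x|\ge(2-r)t$. Since $a$ is bounded, we get
$$
 \limsup_{t\to\infty}\int_{|x|\ge rt}\bigl(\Lambda^2e[u]+e[U_a]\bigr)dx
 \le C(1-r).
$$
Letting $r\to1$ proves \eqref{scat}, and \eqref{limE} follows from
$E[U_a]=\frac12\|a\|_{L^2}^2$. \qed

\medskip
We record a consequence of \eqref{ode1} and \eqref{J}. For $T\ge T_r$,
\begin{align}\label{zero}
 \bigl\|\min\{\Lambda(T)|A(T)|,\kappa_1\}\bigr\|_{L^2(\Omega_0\cap B_r)}
 \le C_rT^{-\nu}.
\end{align}
Both $C_r$ and $T_r$ are uniform on bounded subsets of $X$.

\section{Proof of Generic Non-vanishing}\label{sec_gen}

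We prove Theorem~\ref{thm2}. To fill the set $\Omega_0$, we add to the data a
small free wave placed far from the origin. This wave is hardly damped along
the directions in $\Omega_0$. So it survives until it is larger than the error
in \eqref{zero}.

\medskip
\underline{(Step 1)} We first show that
\begin{align}\label{usc}
 |\Omega_0(d^*)\setminus\Omega_0(d)|\to0\qquad\text{as }d^*\to d\text{ in }X.
\end{align}
Let $u$, $a$ belong to $d$, and let $u^*$ be the solution with data $d^*$. On
$S=(\Omega_0(d^*)\setminus\Omega_0(d))\cap B_r$ we have $|a|\ge\kappa_1$. By
\eqref{zero} for $u^*$, \eqref{AE} and the monotonicity of $E[u^*-u]$,
$$
 \kappa_1|S|^{1/2}\le C_rT^{-\nu}+\|\Lambda(T)A[u](T)-a\|_{L^2(B_r)}
 +C_r\Lambda(T)\|d^*-d\|_X.
$$
Let $d^*\to d$, then $T\to\infty$, then $r\to1$. This gives \eqref{usc}.
Consequently $\{d:|\Omega_0(d)|<\eta\}$ is open for every $\eta>0$.

\medskip
\underline{(Step 2)} Let $\alpha\in C_0^\infty(B;\C^N)$. Then $U_\alpha$ has
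Schwartz data, and
$\|\pa_tU_\alpha\|_{L^q}\le C_\alpha(1+t)^{-n(1/2-1/q)}$ for $q\ge2$. By
non-stationary phase, $\pa_tU_\alpha$ decays faster than any power of $t+|x|$
where $x/t$ stays away from $\supp\alpha$. Let $\phi$ be any spatial translate
of $U_\alpha$. H\"older's inequality with $q=4/(3-p)\in(2,\infty]$ gives
\begin{align}\label{hol}
 \int|f|^{p-1}|\pa_t\phi|^2dx\le\|f\|_{L^2}^{p-1}\|\pa_t\phi\|_{L^q}^2
 \le C_\alpha(1+t)^{-\sigma}\|f\|_{L^2}^{p-1}.
\end{align}

The difference $w=u^*-u$ of two solutions satisfies
$(\Box+1)w=-\Gamma\pa_tw$. Here $\Gamma$ is symmetric and
$0\le\Gamma\le C(|v|^{p-1}+|\pa_tw|^{p-1})$. Completing the square, we get
$$
 \frac d{dt}E[w-\delta\phi]
 \le\frac{\delta^2}4\int\Gamma\pa_t\phi\cdot\pa_t\phi\,dx.
$$
From now on $T$ is large and
$$
 \delta=T^{-\nu/2}/\Lambda(T).
$$
If $E[w](0)=O(\delta^2)$, then by \eqref{hol}
$$
 \int_0^T\!\!\int|\pa_tw|^{p-1}|\pa_t\phi|^2
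 =O\bigl((\delta\Lambda(T))^{p-1}\bigr)=o(1)
$$
as $T\to\infty$. Hence, with $C$ independent of $\alpha$,
\begin{align}\label{rel}
 \frac{E[w-\delta\phi](T)}{\delta^2}\le\frac{E[w-\delta\phi](0)}{\delta^2}
 +C\int_0^T\!\!\int|v|^{p-1}|\pa_t\phi|^2+o(1).
\end{align}

\medskip
\underline{(Step 3)} Fix $d\in X$, and assume that $\sigma=1$ or $a=0$. Put
$R=\delta^{-1/2}$, so that $T^{\nu/4}\le R\le T^{1/4}$. Take $|x_0|=R$ and
$\phi(t,x)=U_\alpha(t,x-x_0)$. We claim that
\begin{align}\label{claim}
 \limsup_{T\to\infty}\int_0^T\!\!\int|v|^{p-1}|\pa_t\phi|^2dx\,dt
 \le C\int_{B\setminus\Omega_0(d)}|\alpha|^2dy,
\end{align}
with $C$ independent of $\alpha$. Fix a large $\ell$ and split the time
interval at $R/4$ and $\ell R$.

For $t\le R/4$, Lemma~\ref{lem_Z} gives $\|v\|_{L^2(|x|\ge R/2)}\le C/R$. On
$|x|\le R/2$, the function $\pa_t\phi$ is smaller than any power of $1/R$. By
\eqref{hol}, this interval contributes
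$O((\Lambda(R)/R)^{p-1})+o(1)=o(1)$.

By \eqref{hol} again, the interval $[R/4,\ell R]$ contributes at most
$$
 C_\alpha\int_{R/4}^{\ell R}\bigl(\Lambda^2E\bigr)^{\frac{p-1}2}
 \frac{dt}{t^\sigma s(t)}.
$$
If $\sigma=1$, this tends to zero because $t^\sigma s=t\log t$. If $\sigma<1$,
it tends to zero because $t^\sigma s=t/(1-\sigma)$ and $\Lambda^2E\to0$.

Let $t\ge\ell R$, and suppose first that $\sigma=1$. By \eqref{scat} and
\eqref{free},
$$
 \Lambda|v|\le t^{-n/2}|a(x/t)|+o(1),\qquad
 |\pa_t\phi|\le t^{-n/2}|\alpha((x-x_0)/t)|+o(1),
$$
with errors measured in $L^2$. Since $|x_0|/t\le1/\ell$, we get from
\eqref{hol}
$$
 \int|v|^{p-1}|\pa_t\phi|^2dx\le\frac C{t\log t}
 \left(\int_{B\setminus\Omega_0(d)}|\alpha|^2dy+\frac{C_\alpha}\ell+o(1)\right).
$$
As $\int_R^Tdt/(t\log t)\le\log(4/\nu)$, \eqref{claim} follows on letting
$\ell\to\infty$.

Suppose next that $\sigma<1$, so that $a=0$ and $p<3$. Choose $r_0<1$ and
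$\ell$ with $\supp\alpha\subset\{|y|<r_0-2/\ell\}$. The region $|x|\ge r_0t$
contributes $o(1)$, by the rapid decay of $\pa_t\phi$. Moreover,
$$
 \int_{|x|<r_0t}|v|^{p-1}|\pa_t\phi|^2dx
 \le\frac{C_\alpha}t\int_{B_{r_0}}|\Lambda A|^{p-1}dy.
$$
By \eqref{zero}, the part of $B_{r_0}$ where $|\Lambda A|\ge\kappa_1$ has
measure $O(t^{-2\nu})$, and on the rest $\Lambda A$ is $O(t^{-\nu})$ in $L^2$.
Also $\Lambda A$ is bounded in $L^2(B_{r_0})$. So the last integral is
$O(t^{-\nu(3-p)}+t^{-\nu(p-1)})$, and the times $t\ge\ell R$ contribute
$o(1)$. This proves \eqref{claim}.

\medskip
\underline{(Step 4)} We keep the assumptions of Step~3. Given $\eta>0$ and a
unit vector $\be\in\R^N$, choose $\alpha$ with
$\|\alpha-\mathbf 1_{\Omega_0(d)}\be\|_{L^2}\le\eta$. Put
$$
 d^*=d+\delta(\phi,\pa_t\phi)|_{t=0}.
$$
Then $\|d^*-d\|_X\le C_\alpha\delta R\to0$. By \eqref{rel}, \eqref{claim} and
\eqref{AE},
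$$
 \limsup_{T\to\infty}
 \bigl\|\delta^{-1}A[u^*](T)-\delta^{-1}A[u](T)-A[\phi](T)\bigr\|_{L^2(B_r)}
 \le C_r\eta,
$$
with $C_r$ independent of $\eta$. Since $R/T\to0$, \eqref{free} gives
$|A[\phi](T)|\to|\alpha|$ in $L^2(B_r)$.

Let $S=\Omega_0(d)\cap\Omega_0(d^*)\cap B_r$. Dividing \eqref{zero} by
$\delta\Lambda(T)=T^{-\nu/2}$, we see that
$\min\{\delta^{-1}|A[u](T)|,1\}$ is $O(T^{-\nu/2})$ in $L^2(S)$. The same holds
for $u^*$. Therefore
$$
 |S|^{1/2}\le\eta+\|\min\{|\alpha|,1\}\|_{L^2(S)}\le(1+C_r)\eta+o(1).
$$
Together with \eqref{usc}, this gives
$$
 \limsup_{T\to\infty}|\Omega_0(d^*)|\le|B\setminus B_r|+(1+C_r)^2\eta^2.
$$
We choose first $r$ and then $\eta$. It follows that every neighborhood of $d$
contains data with arbitrarily small $|\Omega_0|$.

The set in (i) is $\{|\Omega_0|<|B|\}$. It is open, and we have just shown
that every $d$ outside it lies in its closure. If $\sigma=1$, each set
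$\{|\Omega_0|<1/k\}$ is open and dense. So (ii) follows from Baire's theorem
and \eqref{limE}.

\medskip
\underline{(Step 5)} For (iii), let $w$ be the solution with data $\eps d$,
and determine $T$ by $\delta=\eps$. Apply \eqref{rel} with $u=0$ and
$\phi=U_\alpha$. It gives
$$
 \eps^{-2}E[w-\eps U_\alpha](T)\le\tfrac12\|a_0-\alpha\|_{L^2}^2+o(1).
$$
As $\alpha$ is arbitrary, $\eps^{-1}A[w](T)\to a_0$ in $L^2(B_r)$. In the
notation of Section~\ref{sec_asy}, we thus have $T^{\nu/2}b(T)\to a_0$ and
$T^{\nu/2}J_T\to0$ in measure on $B_r$. Now \eqref{ode1} and \eqref{ode2} show
that the two sets in (iii) meet $B_r$ in sets whose measure tends to zero.
Letting $r\to1$ completes the proof. \qed

\section{Proof of the Decay Estimates in One Dimension}\label{sec_1d}

We prove Theorem~\ref{thm3}. Since $v$ is bounded by Lemma~\ref{lem_Z}, the
solution is smooth. It is supported in $|x|\le t+C$. Subscripts $t$ and $x$
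denote derivatives, and $\|\cdot\|_q$ is the norm of $L^q(\R)$. The energy
identities for $u$, $u_t$ and $u_x$ show that
$$
 \mathcal D_1(t)=\int|v|^2\bigl(|v|^2+|\pa v|^2\bigr)dx\in L^1(0,\infty).
$$
The main task is to control high frequencies, which travel near the light
cone.

\medskip
\underline{(Step 1)} We show that $E[\pa u]\to0$. Let
$\delta_hf=(f(\cdot+h)-f)/h$. For fixed $h$ we have $E[\delta_hu]\to0$, since
$E\to0$. Also
$(g(v_1)-g(v_2))\cdot(v_1-v_2)\le C\bigl||v_1|v_1-|v_2|v_2\bigr|^2$. Hence
$$
 E[\delta_hu](T)=\int_T^\infty\!\!\int\delta_hg(v)\cdot\delta_hv
 \le C\int_T^\infty\|(|v|v)_x\|_2^2\,dt\le C\int_T^\infty\mathcal D_1\,dt.
$$
Letting $h\to0$, we get $E[u_x]\to0$. The equation then gives $E[u_t]\to0$.

\medskip
\underline{(Step 2)} With $\pa_\pm=\pa_t\pm\pa_x$, put
$$
 E_*=1+\sum_\pm E[\pa_\pm^2u],\qquad
 \mathcal D_2=\sum_\pm\int\bigl(|v|^2|\pa_\pm^2v|^2+|\pa_\pm v|^4\bigr)dx.
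$$
We claim that $\mathcal D_2\in L^1(0,\infty)$. In this step a prime denotes
$\pa_+$. Direct computation gives
\begin{align}\label{g2}
 (g(v))''\cdot v''=|v|^2|v''|^2+2(v\cdot v'')^2-2|v'|^4
 +2\bigl((v\cdot v')|v'|^2\bigr)'.
\end{align}
The third term has the wrong sign. We remove it with an interaction
functional, of the kind used for Schr\"odinger equations in \cite{PV,IT}.

Let $w_1=v$ and $w_2=v'$, and define the matrices $P_j=w_j'\otimes w_j'$ and
$Q_j=w_j\otimes w_j$. Since $\Box=\pa_-\pa_+$,
\begin{align}\label{cons}
 \pa_t(P_j+Q_j)=\pa_x(P_j-Q_j)+S_j,\qquad |S_j|\le2|w_j'|\,|(\Box+1)w_j|.
\end{align}
We have $(\Box+1)v=-\pa_tg(v)$, so $|\Box v|\le C(|v|+|v_t|)$. Also
$2v_t'=v''+\Box v$ and $2v_x'=v''-\Box v$. It follows that
\begin{align*}
 \|S_1\|_1&\le C\mathcal D_1,\\
 \|S_2\|_1&\le C\int|v||v''|\bigl(|v||v_t'|+|\pa v|^2\bigr)dx
 \le C(\mathcal D_1+\mathcal D_2).
\end{align*}
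Moreover, $\|P_1+Q_1\|_1\to0$ by Step~1, and $\|P_2+Q_2\|_1\le CE_*$.

Let $\mathcal B(P,Q)=\frac14\tr P\tr Q+\tr(PQ)$, and set
$$
 I(t)=\iint_{x_1<x_2}
 \mathcal B\bigl((P_1+Q_1)(t,x_1),(P_2+Q_2)(t,x_2)\bigr)dx_1dx_2.
$$
By \eqref{cons},
\begin{align*}
 \frac{dI}{dt}&=2\int\bigl(\mathcal B(P_1,Q_2)-\mathcal B(Q_1,P_2)\bigr)dx
 +\mathcal R_+\\
 &=\int\Bigl(\frac52|v'|^4-\frac12|v|^2|v''|^2-2(v\cdot v'')^2\Bigr)dx
 +\mathcal R_+,
\end{align*}
where $|\mathcal R_+|\le C\mathcal D_1E_*+o(1)\mathcal D_2$ as $t\to\infty$.
In view of \eqref{g2}, the modified energy
$$
 \mathcal E_+=E[u'']+2\int(v\cdot v')|v'|^2dx-I
$$
satisfies
$$
 \frac{d\mathcal E_+}{dt}
 =-\frac12\int\bigl(|v|^2|v''|^2+|v'|^4\bigr)dx-\mathcal R_+.
$$
Both corrections are small compared with $E_*$. Indeed $|I|=o(1)E_*$, and
$$
 \int|v||v'|^3dx\le\|v\|_\infty\|v'\|_2^2\|v'\|_{H^1}=o(1)E_*.
$$
Define $\mathcal E_-$ by the reflection $x\mapsto-x$, and put
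$\mathcal E=1+\mathcal E_++\mathcal E_-$. For large $t$ we obtain
$$
 \tfrac12E_*\le\mathcal E\le2E_*,\qquad
 \frac{d\mathcal E}{dt}+\frac14\mathcal D_2\le C\mathcal D_1\mathcal E.
$$
Gronwall's lemma proves the claim. Since $4\pa_x^2=\pa_+^2+\pa_-^2-2\Box$, we
also have
$$
 \mathcal D_3=\int\bigl(|v|^2|v_{xx}|^2+|v_x|^4\bigr)dx\in L^1(0,\infty).
$$

We now repeat Step~1 at the next order. Let $v^h=v(\cdot+h)$. Then
$$
 |\delta_h(g(v))_x\cdot\delta_hv_x|
 \le C\bigl(|v|^2+|v^h|^2\bigr)|\delta_hv_x|^2+C|\delta_hv|^2|v_x|^2.
$$
The integral of the right-hand side is at most $C\mathcal D_3$, because
$$
 \delta_h(v\otimes v_x)=v\otimes\delta_hv_x+\delta_hv\otimes v^h_x
 =v^h\otimes\delta_hv_x+\delta_hv\otimes v_x.
$$
Since $E[\delta_hu_x]\to0$ for fixed $h$, we conclude as before that
\begin{align}\label{H2}
 E[u_{xx}](T)\le C\int_T^\infty\mathcal D_3\,dt\to0\qquad\text{as }T\to\infty.
\end{align}

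\medskip
\underline{(Step 3)} Put $\psi=v+i\jb{D}u$, so that
$\psi_t=i\jb{D}\psi-g(v)$. By Step~1 and \eqref{H2}, $\|\psi\|_{H^2}\to0$. Let
$$
 f=e^{-it\jb{D}}\psi,\qquad \mathcal N(t)=\|\jb{x}f\|_{H^1}.
$$
We have
\begin{gather*}
 ie^{it\jb{D}}x\jb{D}f=Z\psi+xg(v),\\
 Z\psi=(Zu)_t-u_x+i\jb{D}Zu+i[x,\jb{D}]v.
\end{gather*}
So Lemma~\ref{lem_Z} and the support property give
$\mathcal N\le C+Ct\|v\|_6^3$ for $t\ge1$.

Let $\psi_k$ and $f_k$, $k=1,2,4,\dots$, be the inhomogeneous
Littlewood--Paley pieces of $\psi$ and $f$. Put $n_k=k\|xf_k\|_2$, so that
$\sum n_k^2\le C\mathcal N^2$. Van der Corput's lemma gives
$\|\psi_k\|_\infty\le Ct^{-1/2}k^{3/2}\|f_k\|_1$. As
$\|f_k\|_1^2\le C\|f_k\|_2\|xf_k\|_2$, we get
\begin{align}\label{disp}
 t\|\psi_k\|_\infty^2\le Ck^2\|\psi_k\|_2\,n_k.
\end{align}
For $j=0,1$, the Littlewood--Paley inequality and
$\|\psi_k\|_6^3\le\|\psi_k\|_\infty^2\|\psi_k\|_2$ yield
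$$
 \|\pa_x^j\psi\|_6^2\le C\sum_kk^{2j}\|\psi_k\|_6^2
 \le Ct^{-2/3}\sum_k\bigl(k^{3j}\|\psi_k\|_2\cdot k^2\|\psi_k\|_2\cdot n_k
 \bigr)^{2/3}.
$$
By H\"older's inequality,
\begin{align}\label{L6}
 t\|\pa_x^jv\|_6^3\le C\|\psi\|_{H^{3j}}\|\psi\|_{H^2}\,\mathcal N,
 \qquad j=0,1.
\end{align}
The case $j=0$ gives $\mathcal N\le C+o(1)\mathcal N$. Hence
\begin{align}\label{N}
 \mathcal N(t)+t\|g(v)\|_2\le C.
\end{align}
Next, using $\|v_{xx}\|_3^2\le C\|v_x\|_6\|v_{xxx}\|_2$, we compute
\begin{align*}
 \frac12\frac d{dt}\|\psi_{xxx}\|_2^2
 &\le-\int|v|^2|v_{xxx}|^2+C\int\bigl(|v||v_x||v_{xx}|+|v_x|^3\bigr)|v_{xxx}|\\
 &\le C\|v_x\|_6^2\|v_{xx}\|_3^2+C\|v_x\|_6^3\|v_{xxx}\|_2\\
 &\le C\|v_x\|_6^3\|\psi\|_{H^3}.
\end{align*}
By \eqref{L6} with $j=1$, this is $o(1)t^{-1}\|\psi\|_{H^3}^2$. So
$\|\psi\|_{H^3}\le C_\eta t^\eta$ for every $\eta>0$, and \eqref{disp} gives
\begin{align}\label{high}
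 \|\psi_k\|_\infty\le C_\eta t^{-1/2+\eta}k^{-1/2}.
\end{align}

\medskip
\underline{(Step 4)} Let $M$ be as in Lemma~\ref{lem_avg}. Put
$\vartheta=1/(16M)$ and $r=1-t^{-\vartheta}$, with $t$ large. We first treat
the region $|x|\ge rt$. Each of $u,u_t,u_x$ is the real or imaginary part of
$m(D)\psi$ for a symbol $m$ of order at most zero. Take a dyadic number $K$
comparable to $t^{\vartheta/4}$. By \eqref{high}, the pieces with $k>K$
contribute $O(t^{-1/2-\vartheta/16})$.

For the pieces with $k\le K$ we have $|\xi|\le CK$, and hence
$|x/t+\xi/\jb{\xi}|\ge cK^{-2}$. We integrate by parts once in the Fourier
integral for their sum, whose phase is $x\xi+t\jb{\xi}$. This bounds their
contribution by
$$
 Ct^{-1}K^4\bigl(\|\hat f\|_1+\|\pa_\xi\hat f\|_1\bigr)
 \le Ct^{-1}K^4\mathcal N\le Ct^{-1+\vartheta}.
$$
Thus
\begin{align}\label{cone}
 |u|+|\pa u|\le Ct^{-1/2-\vartheta/16}\qquad\text{for }|x|\ge rt.
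\end{align}

We turn to $|x|<rt$, keeping $r$ fixed at the above value. By \eqref{N}, the
last assertion of Lemma~\ref{lem_avg} applies. Interpolating \eqref{avg} with
the $H^1$ bound, we get
\begin{align}\label{avginf}
 \bigl\|A(t_2)-\Phi_{\log(t_2/t_1)}(A(t_1))\bigr\|_{L^\infty(B_r)}
 \le Ct^{1/16}t_1^{-1/4}
\end{align}
for $2\le t_1\le t_2\le2t_1$. Since $\Phi_s$ is $1$-Lipschitz, summation over
dyadic intervals extends this to all $t_2\ge t_1$. We take $t_1=\sqrt t$ and
$t_2=t$. By \eqref{Phi},
$$
 \|A(t)\|_{L^\infty(B_r)}\le C(\log t)^{-1/2}+Ct^{-1/16}.
$$
For $|x|<rt$ we have $|u|,|v|\le t^{-1/2}|A|$. Also $|u_x|\le|v|+C/t$, by
\eqref{gradu} and $\|Zu\|_\infty\le C$. Together with \eqref{cone}, this proves
the upper bound for $q=\infty$. The other values of $q$ follow from the support
property.

\medskip
\underline{(Step 5)} It remains to prove the lower bound. As in \cite{MS}, we
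use the fact that too fast a uniform decay would stop the decay of the energy.
Suppose that $a=0$. By \eqref{avginf}, $\|J_t\|_{L^\infty(B_r)}\le Ct^{-1/8}$.
So \eqref{ode1} gives $\|A(t)\|_{L^\infty(B_r)}\le Ct^{-1/8}$ for large $t$.
With \eqref{cone}, we obtain $\|v(t)\|_\infty^2\in L^1(0,\infty)$. But
$$
 \frac{dE}{dt}=-\|v\|_4^4\ge-2\|v\|_\infty^2E,
$$
so $E(t)\ge cE(0)>0$ for all $t$. This contradicts Lemma~\ref{lem_loc}.

Hence $a\ne0$. By \eqref{scat}, \eqref{free} and the Riemann--Lebesgue lemma,
the quantities $(\log t)\|w\|_2^2$ for $w=u,u_t,u_x$ converge respectively to
$$
 \frac12\int_B(1-y^2)|a|^2dy,\qquad\frac12\int_B|a|^2dy,\qquad
 \frac12\int_By^2|a|^2dy.
$$
All three are positive. Finally, the support property gives
$\|w\|_2\le Ct^{1/2-1/q}\|w\|_q$, which finishes the proof of
Theorem~\ref{thm3}. \qed

\begin{thebibliography}{99}

\bibitem{Br} H.~Brezis,
{\it Op\'erateurs maximaux monotones et semi-groupes de contractions dans les
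espaces de Hilbert}, North-Holland, 1973.

\bibitem{CHN} T.~Cazenave, Z.~Han and I.~Naumkin,
{\it Asymptotic behavior for a dissipative nonlinear Schr\"odinger equation},
Nonlinear Anal. {\bf 205} (2021), 112243.

\bibitem{CN} T.~Cazenave and I.~Naumkin,
{\it Modified scattering for the critical nonlinear Schr\"odinger equation},
J. Funct. Anal. {\bf 274} (2018), 402--432.

\bibitem{De} J.-M.~Delort,
{\it Existence globale et comportement asymptotique pour l'\'equation de
Klein-Gordon quasi lin\'eaire \`a donn\'ees petites en dimension 1},
Ann. Sci. \'Ecole Norm. Sup. {\bf 34} (2001), 1--61.

\bibitem{Ho} L.~H\"ormander,
{\it Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.

\bibitem{IT} M.~Ifrim and D.~Tataru,
{\it Global solutions for 1D cubic defocusing dispersive equations: Part I},
Forum Math. Pi {\bf 11} (2023), e31.

\bibitem{KS} D.~Kim and H.~Sunagawa,
{\it Remarks on decay of small solutions to systems of Klein-Gordon equations
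with dissipative nonlinearities}, Nonlinear Anal. {\bf 97} (2014), 94--105.

\bibitem{KiS} N.~Kita and A.~Shimomura,
{\it Large time behavior of solutions to Schr\"odinger equations with a
dissipative nonlinearity for arbitrarily large initial data},
J. Math. Soc. Japan {\bf 61} (2009), 39--64.

\bibitem{LS} J.-L.~Lions and W.~A.~Strauss,
{\it Some non-linear evolution equations},
Bull. Soc. Math. France {\bf 93} (1965), 43--96.

\bibitem{MSU} S.~Masaki, J.~Segata and K.~Uriya,
{\it On asymptotic behavior of solutions to cubic nonlinear Klein-Gordon
systems in one space dimension},
Trans. Amer. Math. Soc. Ser. B {\bf 9} (2022), 517--563.

\bibitem{MS} S.~Masaki and K.~Sugiyama,
{\it Optimal decay rate of solutions for nonlinear Klein-Gordon systems of
critical type}, arXiv:2002.12012.

\bibitem{MM} K.~Mochizuki and T.~Motai,
{\it On energy decay-nondecay problems for wave equations with nonlinear
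dissipative term in $\R^N$}, J. Math. Soc. Japan {\bf 47} (1995), 405--421.

\bibitem{Na1} M.~Nakao,
{\it Energy decay of the wave equation with a nonlinear dissipative term},
Funkcial. Ekvac. {\bf 26} (1983), 237--250.

\bibitem{Na2} M.~Nakao,
{\it Energy decay for a nonlinear generalized Klein-Gordon equation in
exterior domains with a nonlinear localized dissipative term},
J. Math. Soc. Japan {\bf 64} (2012), 851--883.

\bibitem{Ni} Y.~Nishii,
{\it On the decay estimate for small solutions to nonlinear Klein-Gordon
equations with dissipative structure}, arXiv:2410.00478.

\bibitem{PV} F.~Planchon and L.~Vega,
{\it Bilinear virial identities and applications},
Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 42} (2009), 261--290.

\bibitem{Su} H.~Sunagawa,
{\it Large time behavior of solutions to the Klein-Gordon equation with
nonlinear dissipative terms}, J. Math. Soc. Japan {\bf 58} (2006), 379--400.

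\end{thebibliography}
\end{document}
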